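\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Op}{\operatorname{Op}_h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title[Semiclassical hypoelliptic estimates by compactness]{A short proof of semiclassical hypoelliptic estimates for operators with double characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-selfadjoint semiclassical operators with finitely many doubly characteristic points, at which the quadratic approximations of the principal symbol are elliptic along their singular spaces. We give a short proof, in full generality, of the a priori estimate of Hitrik and Pravda-Starov that localizes the low lying spectrum of these operators. The proof is a compactness argument in the real phase space. It uses only the standard Weyl calculus and the sharp G\aa rding inequality.
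\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic operators and their singular spaces}

Near a point where its principal symbol vanishes to second order, a pseudodifferential operator is modelled by the Weyl quantization
$$q^w(x,D_x)u(x)=\frac{1}{(2\pi)^n}\int_{\rr^{2n}}e^{i(x-y)\cdot\xi}\,q\Big(\frac{x+y}{2},\xi\Big)u(y)\,dy\,d\xi$$
of a complex-valued quadratic form $q$. For elliptic $q$, the spectrum of this model and its use in hypoelliptic estimates go back to J.~Sj\"ostrand~\cite{Sj}. Ellipticity fails for the Kramers-Fokker-Planck operator, and M.~Hitrik and K.~Pravda-Starov introduced in~\cite{HP0} a weaker condition, which we now recall.

We write $X=(x,\xi)\in\rr^{2n}$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. The symplectic form is $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, and $H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$ is the Hamilton vector field of~$a$. The Hamilton map $F$ of $q$ is defined from the polarized form by $q(X;Y)=\sigma(X,FY)$. The flow of $H_{\Im q}$ is then $e^{2t\Im F}$. The \emph{singular space} of $q$ is
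\begin{equation}\label{S}
S=\Big(\bigcap_{l=0}^{2n-1}\operatorname{Ker}\big[\Re F(\Im F)^l\big]\Big)\cap\rr^{2n},
\end{equation}
and $q$ is said to be \emph{elliptic on its singular space} if
\begin{equation}\label{pe}
X\in S,\ q(X)=0\ \Longrightarrow\ X=0.
\end{equation}
As usual, $q^w(x,D_x)$ is given its maximal domain $\{v\in L^2:q^w(x,D_x)v\in L^2\}$. When $\Re q\geq0$ and (\ref{pe}) holds, its spectrum is computed explicitly in~\cite{HP0}. We shall not need this computation.

\subsection{Statement of the main result}

Let $m\geq1$ be a smooth order function on $\rr^{2n}$, so that $m(X)\leq \cO(1)\langle X-Y\rangle^{N_0}m(Y)$ for some $N_0$. Let $S(m)$ be the space of smooth functions $a$ with $\partial^\alpha a=\cO_\alpha(m)$ for all $\alpha$. We consider the operator
$$P=P^w(x,hD_x;h),\qquad P(X;h)\sim\sum_{l\geq0}h^lp_l(X)\ \text{ in }S(m),$$
under the following assumptions on its principal symbol:
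\begin{gather}
\Re p_0\geq0,\qquad (\Re p_0)^{-1}(0)=\{X_1,\dots,X_N\},\label{A1}\\
\Re p_0\geq c\,m\ \text{ outside a compact set, for some }c>0,\label{A2}\\
p_0(X_j)=0,\quad dp_0(X_j)=0,\qquad 1\leq j\leq N.\label{A3}
\end{gather}
Thus $p_0(X_j+Y)=q_j(Y)+\cO(|Y|^3)$, where $q_j$ is a quadratic form with $\Re q_j\geq0$. All norms and scalar products below are those of $L^2(\rr^n)$. Our purpose is to give a simple proof of the main result of~\cite{HP1}.

\begin{theo}[Hitrik and Pravda-Starov]\label{theo}
Assume \textup{(\ref{A1}), (\ref{A2}), (\ref{A3})}, and that each $q_j$ is elliptic on its singular space. Let $C>1$, and let $\Omega_j\subset\cc$ be a neighborhood of the spectrum of $q_j^w(x,D_x)$, $1\leq j\leq N$. Then there exist $h_0\in(0,1]$ and $C_0>0$ such that
\begin{equation}\label{main}
h\|u\|\leq C_0\|(P-hz)u\|
\end{equation}
for all $0<h\leq h_0$, $u\in\cS(\rr^n)$, and $z$ in the set
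$$Z=\{z\in\cc:\ |z|\leq C,\ z-p_1(X_j)\notin\Omega_j\text{ for }1\leq j\leq N\}.$$
\end{theo}

The proof in~\cite{HP1} develops the method of F.~H\'erau, J.~Sj\"ostrand and C.~Stolk~\cite{HSS}. It splits the phase space symplectically along the singular space, builds a weight by averaging along the flow of $H_{\Im p_0}$, and deforms the phase space into the complex domain. Estimates for elliptic quadratic operators and exterior estimates are then glued at the scale $h^{1/2}$ in weighted FBI-Bargmann spaces. The recent extension by S.~Malkov~\cite{Ma}, which allows $\Re p_0$ to vanish on a larger set when the singular space is zero, also proceeds by weights and FBI transforms. Arguments in the real domain have been used for neighboring problems. Bounded multipliers give subelliptic estimates for large $|z|$ under additional hypotheses~\cite{HP2,Be}, and a Grushin reduction gives estimates close to the eigenvalues when $q_j$ is globally elliptic~\cite{PP}.

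Our proof constructs no weight or escape function. It uses no FBI transform, no structure theorem for $S$, and no resolvent or subelliptic estimate for quadratic operators. After rescaling, the operator $h^{-1}P-p_1(X_j)$ on a small but \emph{fixed} neighborhood of $X_j$ is a small second order perturbation of $q_j^w$, with real part bounded from below. It is therefore enough to show that such perturbations have no normalized quasimodes $v_k$ away from the eigenvalues of $q_j^w$. Such quasimodes would tend weakly to zero, so the symbols $f$ of order zero with $f^wv_k\to0$ would form an ideal. G\aa rding's inequality forces this ideal to be stable under $H_{q_j}$. Condition (\ref{pe}) then puts the constant $1$ in the ideal, which is absurd.

The ingredients have classical sources. Weakly null quasimodes are the basis of the stability theory of E.~Vock and W.~Hunziker~\cite{VH}, and testing them against symbols of order zero is the idea behind microlocal defect measures~\cite{Ge}. Showing that a class of controlled multipliers is stable under brackets is J.~J.~Kohn's method~\cite{Ko}; see~\cite{HN} for its use on Fokker-Planck operators. Our proof of this stability imitates the proof that a densely defined accretive operator is closable~\cite[Chapter~V, \S3]{Ka}. The link between $S$ and the flow of $H_{\Im q}$, whose short proof is included, comes from~\cite{HP0}.

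Section~\ref{tools} lists the facts from the Weyl calculus that we use. Section~\ref{quadratic} contains the compactness argument. The resulting estimate near the points $X_j$ and the elliptic estimate away from them are given in Section~\ref{local}, and they are added up in Section~\ref{proof}.

\section{Review of Weyl calculus tools}\label{tools}

We write $a^w=a^w(x,D_x)$ and $\Op(a)=a^w(x,hD_x)$. For $s\in\rr$, let $\Gamma^s$ be the Fr\'echet space of smooth functions on $\rr^{2n}$ defined by the seminorms
$$\sup_X\,\langle X\rangle^{|\alpha|-s}|\partial^\alpha a(X)|,\qquad\alpha\in\mathbb{N}^{2n}.$$
The first three facts below are the calculus of \cite[Sections 18.5, 18.6]{Ho} for the metric $|dX|^2/\langle X\rangle^2$. The fourth is in \cite[Chapter 7]{DS}. No other results are quoted in the proof.

\begin{enumerate}
\item[(W1)] For $a\in\Gamma^s$, the operator $a^w$ preserves $\cS$ and has formal adjoint $\bar a^w$. For fixed $\varphi\in\cS$, the map $a\mapsto a^w\varphi$ is continuous from $\Gamma^s$ to $L^2$. The map $a\mapsto a^w$ is continuous from $\Gamma^0$ to $\mathcal{L}(L^2)$, and $a^w$ is compact if $a\in\Gamma^{-2}$.

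\item[(W2)] We have $a^wb^w=(a\#b)^w$, and the map $(a,b)\mapsto a\#b-ab$ is continuous from $\Gamma^s\times\Gamma^t$ to $\Gamma^{s+t-2}$. If $q$ is a quadratic form, then $[q^w,b^w]=-i(H_qb)^w$.

\item[(W3)] (Sharp G\aa rding inequality.) For each bounded set $B\subset\Gamma^2$ there is $M>0$ such that $\Re(a^wv,v)\geq-M\|v\|^2$ for all $v\in\cS$ and all $a\in B$ with $\Re a\geq-1$.

\item[(W4)] If $a$ is bounded in $S(1)$, then $\Op(a)$ is bounded on $L^2$ uniformly in $h\in(0,1]$. If $\mu$ is an order function and $a$, $b$ are bounded in $S(\mu)$, $S(1/\mu)$ respectively, then
$$\Op(a)\Op(b)=\Op\Big(ab+\frac{h}{2i}H_ab\Big)+\cO(h^2)\quad\text{in }\mathcal{L}(L^2).$$
\end{enumerate}

\section{The perturbed quadratic case}\label{quadratic}

This section contains the main step. In the following statement the perturbation $r^w$ has the same order as $q^w$. Since $q$ need not be elliptic, $r^w$ is in general not bounded relative to $q^w$, and the sign condition takes the place of such a bound.

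\begin{prop}\label{stab}
Let $q$ be a quadratic form with $\Re q\geq0$ satisfying \textup{(\ref{pe})}, and let $K\subset\cc$ be a compact set containing no eigenvalue of $q^w$. There exist a neighborhood $U$ of $0$ in $\Gamma^2$ and $C_1>0$ such that
$$\|v\|\leq C_1\|(q^w+r^w-\lambda)v\|$$
for all $v\in\cS(\rr^n)$, all $\lambda\in K$, and all $r\in U$ with $\Re(q+r)\geq-1$.
\end{prop}

\begin{proof}
Suppose not. Since $\Gamma^2$ is metrizable, there are $r_k\to0$ in $\Gamma^2$ with $\Re(q+r_k)\geq-1$, numbers $\lambda_k\in K$, and $v_k\in\cS$ such that
$$\|v_k\|=1,\qquad \|Q_kv_k\|\to0,\qquad\text{where }Q_k=q^w+r_k^w-\lambda_k.$$
By (W3), there is $M>0$ independent of $k$ such that
\begin{equation}\label{acc}
\Re(Q_kw,w)\geq-M\|w\|^2,\qquad w\in\cS.
\end{equation}
Passing to a subsequence, we may assume that $\lambda_k\to\lambda\in K$ and that $v_k$ converges weakly in $L^2$ to some $v$. For $\varphi\in\cS$, (W1) gives
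$$0=\lim_k(Q_kv_k,\varphi)=\lim_k\big(v_k,(\bar q^w+\bar r_k^w-\bar\lambda_k)\varphi\big)=\big(v,(\bar q^w-\bar\lambda)\varphi\big).$$
Hence $q^wv=\lambda v$. As $\lambda$ is not an eigenvalue, $v=0$.

Consider the vector space
$$\cI=\{f\in\Gamma^0:\ \|f^wv_k\|\to0\text{ as }k\to\infty\}.$$
We shall prove that $1\in\cI$, which contradicts $\|v_k\|=1$. Below, $o(1)$ denotes a sequence tending to zero in $\cc$ or in the norm of $L^2$, and $e=\langle X\rangle^{-2}\in\Gamma^{-2}$.

\medskip
\noindent\emph{Step 1: $\cI$ is an ideal of $\Gamma^0$, stable under conjugation and containing $\Gamma^{-2}$ and $eq$.}
Compact operators send weakly null sequences to null sequences, so $\Gamma^{-2}\subset\cI$. For $f,g\in\Gamma^0$, it then follows from (W2) that
$$(gf)^wv_k=g^wf^wv_k+o(1),\qquad \|f^wv_k\|^2=\big((|f|^2)^wv_k,v_k\big)+o(1).$$
The first relation shows that $\cI$ is an ideal for the pointwise product, and the second that it is stable under complex conjugation. Finally,
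$$(eq)^wv_k=e^wQ_kv_k+(eq-e\#q)^wv_k-(e\#r_k)^wv_k+\lambda_ke^wv_k=o(1),$$
because $e$ and $eq-e\#q$ belong to $\Gamma^{-2}$, while $e\#r_k\to0$ in $\Gamma^0$.

\medskip
\noindent\emph{Step 2: $\cI$ is stable under $H_q$.}
The vector field $L=-iH_q$ has linear coefficients, so it preserves $\Gamma^0$. For $f\in\Gamma^0$, (W2) shows that $r_k\#f-f\#r_k\to0$ in $\Gamma^0$. Therefore
\begin{equation}\label{comm}
Q_kf^wv_k=f^wQ_kv_k+[q^w,f^w]v_k+[r_k^w,f^w]v_k=(Lf)^wv_k+o(1).
\end{equation}
Now let $f\in\cI$ and $g=Lf$. Fix $t>0$ and set $w_k=(g-tf)^wv_k$. By the definition of $\cI$ and by (\ref{comm}),
$$w_k=g^wv_k+o(1),\qquad Q_kw_k=(Lg)^wv_k-t\,g^wv_k+o(1).$$
Inserting $w_k$ in (\ref{acc}), we obtain
$$t\limsup_{k\to\infty}\|g^wv_k\|^2\leq M\|g^w\|_{\mathcal{L}(L^2)}^2+\|(Lg)^w\|_{\mathcal{L}(L^2)}\|g^w\|_{\mathcal{L}(L^2)}.$$
The right-hand side does not depend on $t$. Letting $t\to+\infty$ gives $g\in\cI$.

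\medskip
\noindent\emph{Step 3: $\cI$ contains $1$.}
Let $H=H_{\Im q}$. Since $2iHf=H_qf-\overline{H_q\bar f}$, Steps~1 and~2 show that $\cI$ is stable under $H$. Consider the real quadratic forms $a_l=H^l\Re q$, $l\geq0$. By Step~1, $ea_0$ and $e\Im q$ belong to $\cI$. Since $e^{-1}He\in\Gamma^0$, the identity
$$ea_{l+1}=H(ea_l)-(e^{-1}He)\,ea_l$$
shows by induction that $ea_l\in\cI$ for every $l$. The space of quadratic forms is finite dimensional, so we can choose $d$ such that every $a_l$ is a linear combination of $a_0,\dots,a_d$. Set
$$b=(\Im q)^2+a_0^2+\dots+a_d^2.$$
This polynomial is homogeneous of degree four, and $e^2b\in\cI$.

Suppose that $b(X)=0$ at some $X\in\rr^{2n}$. The derivatives at $t=0$ of the analytic function $t\mapsto\Re q(e^{2t\Im F}X)$ are the numbers $a_l(X)=0$, so this function vanishes identically. A zero of a non-negative quadratic form lies in its kernel, whence
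$$(\Re F)\,e^{2t\Im F}X=0,\qquad t\in\rr.$$
Differentiating at $t=0$ gives $X\in S$. We also have $q(X)=0$, so $X=0$ by (\ref{pe}).

It follows that the symbol $f=e^2(1+b)\in\cI$ is bounded from below by a positive constant. Hence $1/f\in\Gamma^0$ and $1=(1/f)f\in\cI$, which is the desired contradiction.
\end{proof}

\section{Local resolvent estimates}\label{local}

We return to the operator $P$ of Theorem~\ref{theo}. From now on, all estimates are uniform in $z\in Z$, in $u\in\cS(\rr^n)$, and in $h>0$ small enough.

\subsection{Estimates in a fixed neighborhood of a doubly characteristic point}

\begin{lemma}\label{near}
For each $j$ there is $\delta>0$ such that, for every $\chi\in C_0^\infty(B(X_j,\delta))$,
\begin{equation}\label{eqnear}
h\|\Op(\chi)u\|\leq\cO(1)\big(\|(P-hz)u\|+h\|\Op(H_{p_0}\chi)u\|+h^2\|u\|\big).
\end{equation}
\end{lemma}

\begin{proof}
After a translation in phase space we may assume that $X_j=0$, and we write $q=q_j$. The closure $K$ of $Z-p_1(0)$ is compact and does not meet the interior of $\Omega_j$, so it contains no eigenvalue of $q^w$. Let $U$ and $C_1$ be given by Proposition~\ref{stab}.

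Take $\theta\in C_0^\infty(B(0,2);[0,1])$ equal to $1$ on $B(0,1)$. For $0<h\leq\delta^2\leq1$, the symbol
$$\tilde p(X)=q(X)+hp_1(0)+\theta(X/\delta)\big[(p_0-q)(X)+h\big(p_1(X)-p_1(0)\big)\big]$$
agrees with $p_0+hp_1$ on $B(0,\delta)$. Rescaling gives
$$h^{-1}\tilde p(\sqrt h\,Y)=q(Y)+p_1(0)+r_0(Y)+r_1(Y),$$
where, with $\Theta(Y)=\theta(\sqrt h\,Y/\delta)$,
$$r_0(Y)=\Theta(Y)\,h^{-1}(p_0-q)(\sqrt h\,Y),\qquad r_1(Y)=\Theta(Y)\big(p_1(\sqrt h\,Y)-p_1(0)\big).$$
We claim that, uniformly for $0<h\leq\delta^2\leq1$,
\begin{equation}\label{small}
r_0=\cO(\delta)\ \text{ in }\Gamma^2,\qquad r_1=\cO(\delta)\ \text{ in }\Gamma^0.
\end{equation}
Indeed, on the support of $\Theta$ we have $\rho:=\sqrt h\,\langle Y\rangle\leq3\delta\leq 3$. In particular $\sqrt h/\delta\leq3\langle Y\rangle^{-1}$ there, so $\Theta$ is bounded in $\Gamma^0$. If $a$ is smooth and $a(X)=\cO(|X|^\nu)$ at the origin, Taylor's formula gives, on the same set,
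$$\big|\partial_Y^\alpha[a(\sqrt h\,Y)]\big|\leq C_\alpha h^{|\alpha|/2}\rho^{\nu-|\alpha|}=C_\alpha\rho^\nu\langle Y\rangle^{-|\alpha|};$$
for $|\alpha|>\nu$ this only uses $\rho\leq3$. We apply this to $p_0-q$ with $\nu=3$, noting that $h^{-1}\rho^3\leq3\delta\langle Y\rangle^2$, and to $p_1-p_1(0)$ with $\nu=1$. This proves (\ref{small}). Moreover,
$$\Re(q+r_0)(Y)=(1-\Theta(Y))\Re q(Y)+\Theta(Y)\,h^{-1}\Re p_0(\sqrt h\,Y)\geq0.$$
We can therefore fix $\delta$ so small that $r=r_0+r_1$ belongs to $U$ and satisfies $\Re(q+r)\geq-1$ for all $h\leq\delta^2$. The unitary dilation $u\mapsto h^{n/4}u(\sqrt h\,\cdot)$ conjugates $\Op(\tilde p)-hz$ to $h(q^w+r^w-\lambda)$, with $\lambda=z-p_1(0)\in K$. Proposition~\ref{stab} then yields
\begin{equation}\label{model}
h\|v\|\leq C_1\|(\Op(\tilde p)-hz)v\|,\qquad v\in\cS(\rr^n).
\end{equation}

The symbol $\tilde p$ is bounded in $S(\langle X\rangle^2)$ and equals $p_0+hp_1$ near the support of $\chi$. Applying (W4) with $\mu=\langle X\rangle^2$ and with $\mu=1/m$, we find that in $\mathcal{L}(L^2)$,
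$$(\Op(\tilde p)-hz)\Op(\chi)-\Op(\chi)(P-hz)=\frac hi\Op(H_{p_0}\chi)+\cO(h^2).$$
Taking $v=\Op(\chi)u$ in (\ref{model}) gives (\ref{eqnear}).
\end{proof}

\subsection{Estimates in the exterior region}

Away from the points $X_j$, the usual elliptic estimate is sufficient.

\begin{lemma}\label{far}
If $\psi\in S(1)$ is independent of $h$ and vanishes near $X_1,\dots,X_N$, then
$$\|\Op(\psi)u\|\leq\cO(1)\big(\|(P-hz)u\|+h\|u\|\big).$$
\end{lemma}

\begin{proof}
By (\ref{A1}) and (\ref{A2}), we have $|p_0|\geq m/\cO(1)$ on the support of $\psi$. Thus $\psi/p_0\in S(1/m)\subset S(1)$. By (W4), $\Op(\psi/p_0)$ is uniformly bounded on $L^2$, and $\Op(\psi/p_0)(P-hz)=\Op(\psi)+\cO(h)$ in $\mathcal{L}(L^2)$.
\end{proof}

\section{Proof of Theorem~\ref{theo}}\label{proof}

Choose cutoff functions $\chi_1,\dots,\chi_N$ with disjoint supports, such that $\chi_j=1$ near $X_j$ and Lemma~\ref{near} applies to $\chi_j$. The symbols $\chi_0=1-\sum_{j=1}^N\chi_j$ and $H_{p_0}\chi_j$ belong to $S(1)$ and vanish near $X_1,\dots,X_N$, so Lemma~\ref{far} applies to each of them. Together, the two lemmas give
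$$h\|u\|\leq\sum_{j=0}^Nh\|\Op(\chi_j)u\|\leq\cO(1)\|(P-hz)u\|+\cO(h^2)\|u\|,$$
uniformly in $z\in Z$. For $h$ small enough, the last term is absorbed by the left-hand side, and (\ref{main}) follows.\hfill$\Box$

\medskip
\noindent\textit{Remark.} Since Proposition~\ref{stab} is proved by contradiction, the argument gives no explicit dependence of $C_0$ and $h_0$ on $C$ and the sets $\Omega_j$. Theorem~\ref{theo} asserts none, but quantitative information of this kind is needed when $|z|$ is allowed to grow as $h\to0$, as in the work of J.~Viola~\cite{Vi}.

\end{document}
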